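\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\bRic}{biRic}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\mass}{\mathbf M}
\newcommand{\Jac}{\mathcal J}

\begin{document}

\title[A short proof of the bi-Ricci systolic theorem]
{A short proof of the bi-Ricci systolic inequality and its rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp bound of Chu--Lee--Zhu for the homological $n$-systole of a closed $(n+1)$-manifold with positive bi-Ricci curvature, including the case of equality. The argument uses a single area minimizer, never perturbs the ambient metric, and works in every dimension without the Generic Regularity Hypothesis.
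\end{abstract}

\maketitle

\section{Introduction}

Positive curvature forces certain cycles to be small. On a closed surface with Gauss curvature at least $1$, Toponogov \cite{T} bounded the length of simple closed geodesics by $2\pi$. In a closed $3$-manifold with scalar curvature at least $2$, Bray--Brendle--Neves \cite{BBN} bounded the least area of a homotopically non-trivial $2$-sphere by $4\pi$, and showed that only quotients of the round cylinder reach this value.

Chu--Lee--Zhu \cite{CLZ} found a counterpart in higher dimensions. Let $(M^{n+1},g)$ be closed and orientable with $H_n(M)=H_n(M;\mathbb Z)\neq0$. Its \emph{homological $n$-systole} $\sys_n(M,g)$ is the infimum of the areas of smooth closed oriented hypersurfaces that are non-zero in $H_n(M)$. The curvature involved is the \emph{bi-Ricci curvature} of Shen--Ye \cite{SY},
\[
\bRic(v,w)=\Ric(v,v)+\Ric(w,w)-\Rm(v,w,w,v),
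\]
and lower bounds for it refer to all orthonormal pairs $(v,w)$. We prove the following.

\begin{thm}\label{main}
Let $n\geq2$, and let $(M^{n+1},g)$ be a closed, connected, orientable Riemannian manifold such that $H_n(M)\neq0$ and $\bRic\geq n-1$. Then
\[
\sys_n(M,g)\leq|\Sn|.
\]
If equality holds, the universal cover of $(M,g)$ is isometric to $\Sn\times\R$.
\end{thm}

This is the main theorem of \cite{CLZ} with one assumption deleted. (The condition $n\geq2$ is tacit there; large flat $2$-tori show that it is needed.) The deleted assumption is the \emph{Generic Regularity Hypothesis}, which asks that homological area minimizers can be made smooth by a small perturbation of the metric. It is known for $n+1\leq11$; see \cite{CMSW}.

The proof in \cite{CLZ} obtains the inequality from the spectral volume comparison of Antonelli--Xu \cite{AX}. For rigidity, it passes to a limit of minimizers for perturbed metrics, fills $M$ with further minimizers by local conformal deformations, deduces that the sectional curvature is non-negative, and only then applies the foliation argument of \cite{BBN}. Chen--Hong \cite{CH} extended the result to intermediate curvatures. More recently, Zhu \cite{Z} proved the Antonelli--Xu bound on a class of singular spaces that includes minimizing boundaries, by analyzing weighted isoperimetric regions inside such spaces. This gives the sharp area bound without generic regularity.\footnote{The preprint \cite{Z} is also listed under the title \emph{Sharp volume and systolic inequalities under positive bi-Ricci curvature}. Our comparison is with the version named in the bibliography. We claim no priority for removing the hypothesis; the contribution here is the proof.}

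Our proof needs no generic perturbations, conformal deformations of $g$, or isoperimetric regions. It has three steps.
\begin{enumerate}
\item If $\Ric-u^{-1}\Delta u\geq n-1$ on a manifold $(N^n,h)$, then Bishop's argument along the geodesics of $u^2h$ bounds the volume of $h$. This calculation is due to Hong--Wang \cite{HW}, and is related to the weighted comparison geometry of Wylie--Yeroshkin \cite{WY}. We reprove it in the form we need, where $u^2h$ is complete but $h$ need not be.
\item On the regular part of a singular minimizer, one linear equation produces such a function $u$, up to an arbitrarily small error, with $u^2h$ complete. If the area is at least $|\Sn|$, then $\log u\to0$ in $L^1$ as the error tends to zero. This bounds the second fundamental form and so excludes singularities. The idea of sending the singular set to infinity by a conformal factor comes from Bi--Hao--He--Shi--Zhu \cite{BHHSZ} and Brendle--Wang \cite{BW}. Here the blow-up is built into $u$ itself.
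\item Step (1) also applies to the leaves of a constant mean curvature foliation, with $u$ the lapse function. It gives $H'\leq CH^2$, and the splitting follows. Such foliations are a standard tool \cite{ACG,BBN,MM}. The point is that no sign of the ambient Ricci curvature has to be established first.
\end{enumerate}
Apart from textbook Riemannian geometry and elliptic theory, we quote only the classical existence and regularity theory of area-minimizing hypersurfaces.

\medskip

Section \ref{low} contains steps (1) and (3), which prove Theorem \ref{main} when $n+1\leq7$. Section \ref{high} contains step (2) and finishes the proof. Appendix \ref{app} states the facts we use from geometric measure theory and proves three routine consequences.

\section{Proof of Theorem \ref{main} when $n+1\leq7$}\label{low}

From now on $(M,g)$ is as in Theorem \ref{main}, and we fix an orientation. The restriction on the dimension enters only in the last proof of this section. Put
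\[
\mu=\inf\{\mass(T): T\text{ is an integral $n$-cycle with }[T]\neq0\in H_n(M)\},
\]
where $\mass$ denotes mass. Cycles can be approximated by smooth hypersurfaces (Lemma \ref{smoothing}), so $\sys_n(M,g)\leq\mu$. It therefore suffices to prove:
\begin{equation}\label{goal}
\text{if $\mu\geq|\Sn|$, then $\mu=|\Sn|$ and $\Sn\times\R$ covers $M$ isometrically.}
\end{equation}

\subsection{Systolic inequality}
We begin with the volume comparison. An inequality between a symmetric $2$-tensor and a function is understood to hold on unit vectors.

\begin{prop}[cf.\ \cite{AX,HW}]\label{comparison}
Let $(N^n,h)$ be connected, with $n\geq3$, and let $k>0$. Let $u$ be a smooth function on $N$ that attains the minimum value $1$. If $u^2h$ is complete and $\Ric_h-u^{-1}\Delta u\geq(n-1)k$, then
\[
\int_Nu^{\frac2{n-1}}\,\mathrm d\sigma_h\leq k^{-n/2}|\Sn|.
\]
\end{prop}

\begin{proof}
Rescale $h$ so that $k=1$. Choose $p$ with $u(p)=1$, and let $r$ be the distance from $p$ in the metric $u^2h$. All derivatives and norms below are taken with respect to $h$.

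Away from $p$ and its cut locus we have $|\nabla r|=u$. Let $e=\nabla r/u$, and let a prime denote the derivative along $e$. Differentiating $|\nabla r|^2=u^2$ gives $\nabla^2r(e,\cdot)=\mathrm du$. The restriction of $\nabla^2r$ to $e^\perp$ thus has trace $\Delta r-u'$, and
\[
|\nabla^2r|^2\geq|\nabla u|^2+\frac{(\Delta r-u')^2}{n-1}.
\]
Insert this and the curvature assumption into Bochner's formula
\[
u\Delta u+|\nabla u|^2=|\nabla^2r|^2+u(\Delta r)'+u^2\Ric_h(e,e).
\]
After discarding the term $(u')^2/(n-1)$, we get
\begin{equation}\label{riccati}
u(\Delta r)'+\frac{(\Delta r)^2-2u'\Delta r}{n-1}+(n-1)u^2\leq0.
\end{equation}

Parametrize the $u^2h$-geodesic from $p$ with direction $\xi\in\mathbb S^{n-1}$ by $h$-arclength $s$, up to its cut point, and write $\mathrm d\sigma_h=J\,\mathrm ds\,\mathrm d\xi$. Then $\Delta r=\Div(u\partial_s)=(uJ)'/J$. Along this geodesic set
\[
\alpha=\frac2{n-1},\qquad \tau=\int_0^su^{\alpha-1}\,\mathrm ds,\qquad F=(uJ)^{\frac1{n-1}},\qquad y=\frac{\dot F}{F},
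\]
where a dot denotes $\mathrm d/\mathrm d\tau$. Then $\Delta r=(n-1)u^\alpha y$. When this is substituted in \eqref{riccati}, the terms containing $u'$ cancel, and what remains is
\[
\ddot F/F=\dot y+y^2\leq-u^{2-2\alpha}\leq-1.
\]
The last step uses $u\geq1$ and $\alpha\leq1$. Since $u(p)=1$, we have $F(0)=0$ and $\dot F(0)=1$. By Sturm comparison, $\tau<\pi$ and $F\leq\sin\tau$ before the cut point.

As $u^2h$ is complete, these geodesic segments cover $N$ up to a null set. Finally $u^\alpha J\,\mathrm ds=F^{n-1}\,\mathrm d\tau$, so
\[
\int_Nu^\alpha\,\mathrm d\sigma_h\leq|\mathbb S^{n-1}|\int_0^\pi\sin^{n-1}\tau\,\mathrm d\tau=|\Sn|.\qedhere
\]
\end{proof}

\begin{cor}\label{closed}
Let $(N^n,h)$ be closed and connected, with $n\geq2$ and volume at least $|\Sn|$. If a smooth function $u>0$ satisfies $\Ric_h-u^{-1}\Delta u\geq n-1$, then $u$ is constant and $N$ is the unit sphere.
\end{cor}

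\begin{proof}
For $n\geq3$, normalize $\min u=1$; Proposition \ref{comparison} then forces $u\equiv1$. For $n=2$, the Gauss--Bonnet formula gives
\[
4\pi\geq\int_NK\geq\Area(N)+\int_N|\nabla\log u|^2,
\]
so $u$ is again constant. In both cases $\Ric_h\geq n-1$, and the equality case of Bishop's theorem applies.
\end{proof}

Now let $N$ be an immersed hypersurface in $M$ with unit normal $\nu$, second fundamental form $A$, mean curvature $H=\Div_N\nu$, and Jacobi operator
\[
\Jac=-\Delta-\Ric_M(\nu,\nu)-|A|^2.
\]
Set
\[
\theta=1-\frac1{2n},\qquad V=\Ric_M(\nu,\nu)+\theta|A|^2.
\]
As in \cite{SY,CLZ}, the curvature assumption is used through the Gauss equation. We claim that
\begin{equation}\label{gauss}
\Ric_N\geq n-1-V-\frac n2H^2.
\end{equation}
Indeed, for a unit tangent vector $e$ we have
\[
\Ric_N(e,e)=\bRic(e,\nu)-\Ric_M(\nu,\nu)-(A^2-HA)(e,e).
\]
Each principal curvature $\kappa$ satisfies $|A|^2\geq\kappa^2+(H-\kappa)^2/(n-1)$, and hence $\frac{n-1}n|A|^2\geq\kappa^2-\frac2nH\kappa$. The eigenvalues of $A^2-HA$ are therefore bounded by
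\[
\kappa^2-H\kappa\leq\frac{n-1}n|A|^2+|H||A|\leq\theta|A|^2+\frac n2H^2,
\]
which proves \eqref{gauss}.

\begin{lma}\label{infinitesimal}
Let $N$ be a closed, connected, two-sided immersed hypersurface with $\Area(N)\geq|\Sn|$. Suppose that $\Jac u\geq\frac n2H^2u$ for a smooth function $u>0$. Then $N$ is a totally geodesic unit sphere, $u$ is constant, and $\Jac=-\Delta$.
\end{lma}

\begin{proof}
By \eqref{gauss},
\[
\Ric_N-\frac{\Delta u}u\geq n-1+(1-\theta)|A|^2+\Big(\frac{\Jac u}u-\frac n2H^2\Big).
\]
The last two terms are non-negative, so by Corollary \ref{closed} the function $u$ is constant and $N$ is the unit sphere. The left-hand side then equals $n-1$, and both terms vanish. Thus $A=0$ and $\Jac u=0$, which gives $\Ric_M(\nu,\nu)=0$.
\end{proof}

Call an immersion of a closed, connected, oriented $n$-manifold into $M$ \emph{systolic} if it is non-zero in homology and has area $\mu$.

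\begin{prop}\label{inequality}
If $\mu\geq|\Sn|$ and $N\to M$ is a systolic immersion, then $N$ is a totally geodesic unit sphere with $\Jac=-\Delta$. In particular, $\mu=|\Sn|$.
\end{prop}

\begin{proof}
Every homotopic immersion has area at least $\mu$, so $N$ is minimal and stable. Apply Lemma \ref{infinitesimal} to the first eigenfunction of $\Jac$.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{rigidity}
If $\mu\geq|\Sn|$ and $N\to M$ is a systolic immersion, then the normal exponential map
\[
E:N\times\R\to M,\qquad E(x,s)=\exp_x(s\nu(x)),
\]
is a Riemannian covering from the product $\Sn\times\R$.
\end{prop}

\begin{proof}
We first show that $E^*g$ is the product metric near $N\times\{0\}$. For small $w\in C^{2,1/2}(N)$, let $\mathcal H(w)$ be the mean curvature of the graph of $w$ with respect to $E^*g$, and let $\bar w$ be the average of $w$. By Proposition \ref{inequality}, the map
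\[
C^{2,1/2}(N)\times\R\to C^{0,1/2}(N)\times\R,\qquad(w,c)\mapsto(\mathcal H(w)-c,\ \bar w),
\]
has the invertible differential $(\vp,c)\mapsto(-\Delta\vp-c,\ \bar\vp)$ at the origin. For small $t$, let $(w_t,H(t))$ be the preimage of $(0,t)$ given by the inverse function theorem. Then $w_0=0$, $H(0)=0$ and $\partial_tw_t|_{t=0}=1$.

The graphs $N_t$ of $w_t$, $|t|\leq\delta$, thus form a smooth foliation with constant mean curvatures $H(t)$ and positive lapse functions $u_t$. They satisfy
\[
H'(t)=\Jac_tu_t,\qquad\frac{\mathrm d}{\mathrm dt}\Area(N_t)=H(t)\int_{N_t}u_t,\qquad\Area(N_t)\geq\mu.
\]
Let $C=\frac n2\max_{t}\max_{N_t}u_t$. We claim that
\[
H'\leq CH^2.
\]
If this failed at some $t$, then $\Jac_tu_t>\frac n2H(t)^2u_t\geq0$. But Lemma \ref{infinitesimal} would then give $\Jac_tu_t=0$, a contradiction.

It follows that $H(t)\exp(-C\int_0^tH)$ is non-increasing, so $tH(t)\leq0$. Hence $\Area(N_t)\leq\Area(N_0)=\mu$. The area is therefore constant, and $H\equiv0$. By Lemma \ref{infinitesimal} again, every leaf is totally geodesic and has constant lapse. This means that the leaves are equidistant and that $E^*g=g_N+\mathrm ds^2$ near $N\times\{0\}$.

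Let $I\ni0$ be the largest open interval such that this identity holds on $N\times I$. If $I$ had a finite endpoint $b$, the identity would hold at $s=b$ by continuity. Then $E(\cdot,b)$ would be a systolic immersion with normal exponential map $(x,s)\mapsto E(x,b+s)$, and the argument above would extend $I$ past $b$. So $I=\R$. Thus $E$ is a local isometry from the complete manifold $\Sn\times\R$, and hence a covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $n+1\leq7$]
By Lemma \ref{minimizer}, $\mu$ is attained by a smooth closed connected hypersurface. Propositions \ref{inequality} and \ref{rigidity} then give \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main} in higher dimensions}\label{high}

Let $n\geq7$. By Lemma \ref{minimizer}, $\mu$ is the area of a connected, oriented, stable minimal hypersurface $N$, whose singular set $S=\overline N\setminus N$ is compact and satisfies
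\begin{equation}\label{size}
\mathcal H^{n-5}(S)=0,\qquad\Area(N\cap B_r(x))\leq Cr^n\quad(x\in M,\ r>0).
\end{equation}
Here $B_r(x)$ is a ball in $M$. We will show that $S$ is empty if $\mu\geq|\Sn|$.

In the next two lemmas we assume $S\neq\emptyset$. We write $h$ for the induced metric on $N$, and $H_0^1(N)$ for the closure of $C_c^\infty(N)$ in the norm $\|\vp\|^2=\int_N(|\nabla\vp|^2+\vp^2)$. The first lemma is a variant of the blow-up constructions in \cite{BHHSZ,BW}.

\begin{lma}\label{barrier}
There is a smooth proper function $\rho:N\to[1,\infty)$ such that $\rho^2h$ is complete, $\rho\in H_0^1(N)$, and $\Delta\rho\leq C\rho$ for some constant $C$.
\end{lma}

\begin{proof}
For each $j\geq1$, cover $S$ by finitely many balls centered on $S$ whose radii satisfy $\sum r^{n-5}<2^{-j}$. Listing all these balls as $B_{r_i}(x_i)$, we have $\sum_ir_i^{n-5}\leq1$, and each point of $S$ lies in infinitely many of them.

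Let $d_i=\chi(\dist(x_i,\cdot))$, where $\chi$ is smooth, concave and non-decreasing, equals the identity near $0$, and is constant beyond half the injectivity radius of $M$. Define
\[
\rho^2=1+\sum_ir_i^{n-5}d_i^{3-n}.
\]
The series converges locally smoothly on $M\setminus S$. Below, the constants do not depend on $i$.

\emph{Laplacian.} The Hessian of $d_i^2/2$ in $M$ is at least $(1-Cd_i)g$. Since $N$ is minimal, this gives $\Delta(d_i^2/2)\geq n-Cd_i$ on $N$. As $|\nabla d_i|\leq1$,
\begin{align*}
\Delta d_i^{3-n}&=(n-3)d_i^{1-n}\big((n-1)|\nabla d_i|^2-\Delta(d_i^2/2)\big)\\
&\leq(n-3)d_i^{1-n}(Cd_i-1)\leq C'd_i^{3-n}.
\end{align*}
Summing over $i$ gives $2\rho\Delta\rho\leq\Delta\rho^2\leq C'\rho^2$.

\emph{Completeness.} On $B_{2r_i}(x_i)\setminus S$ we have $\rho\geq c/r_i$, with $c=2^{(3-n)/2}$. So for each $x\in S$ there are arbitrarily small radii $r$ such that
\begin{equation}\label{blowup}
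\rho\geq c/r\quad\text{on }B_r(x)\setminus S.
\end{equation}
In particular $\rho\to\infty$ at $S$, so $\rho$ is proper on $N$. Suppose that a divergent curve in $N$ has finite $\rho^2h$-length. It then has finite $h$-length, and so converges to some $x\in S$. Each of its tails runs from $\partial B_r(x)$ to $x$ inside $B_r(x)$ for some $r$ as in \eqref{blowup}, and thus has $\rho^2h$-length at least $c$. This contradicts the finiteness of the length.

\emph{Energy.} By the Cauchy--Schwarz inequality,
\[
\rho^2+|\nabla\rho|^2\leq1+C\sum_ir_i^{n-5}d_i^{1-n}.
\]
The area bound in \eqref{size}, applied on dyadic annuli, gives $\int_Nd_i^{1-n}\leq C$. Hence $\|\rho\|<\infty$. The compactly supported Lipschitz functions $\min\{\rho,(2j-\rho)_+\}$ converge to $\rho$ in this norm as $j\to\infty$, so $\rho\in H^1_0(N)$.
\end{proof}

\begin{lma}\label{weight}
For every $\ve>0$ there is a smooth function $u\geq\rho$ on $N$ with $-\Delta u\geq(V-\ve)u$.
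\end{lma}

\begin{proof}
Fix $\Lambda$ such that $|\Ric_M(\nu,\nu)|\leq\Lambda$ and $\Delta\rho\leq\Lambda\rho$. Then $V+\Lambda\geq0$. The stability inequality reads
\begin{equation}\label{stability}
\int_N\big(\Ric_M(\nu,\nu)+|A|^2\big)\vp^2\leq\int_N|\nabla\vp|^2,\qquad\vp\in H_0^1(N).
\end{equation}
It implies $\int_N|V|\vp^2\leq C\|\vp\|^2$. So the quadratic form $Q(\vp)=\int_N(|\nabla\vp|^2-V\vp^2)$ is bounded on $H_0^1(N)$. Because $\rho\in H_0^1(N)$, so is the linear functional $\vp\mapsto\int_N(V+\Lambda)\rho\vp$. Moreover, \eqref{stability} gives
\[
Q(\vp)\geq0\qquad\text{and}\qquad Q(\vp)\geq(1-\theta)\int_N\big(|\nabla\vp|^2-\Lambda\vp^2\big).
\]
Hence $Q(\vp)+\ve\int_N\vp^2$ is coercive, and the functional
\[
Q(w)+\ve\int_Nw^2-2\int_N(V+\Lambda)\rho w
\]
has a minimizer $w\in H_0^1(N)$. Replacing $w$ by $|w|$ does not increase the functional, so we may take $w\geq0$. By interior regularity, $w$ is a smooth solution of $(-\Delta-V+\ve)w=(V+\Lambda)\rho$. The function $u=\rho+w$ then satisfies
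\[
(-\Delta-V+\ve)u=-\Delta\rho+(\Lambda+\ve)\rho\geq0.\qedhere
\]
\end{proof}

\begin{prop}\label{regular}
If $\mu\geq|\Sn|$, then $S=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $S\neq\emptyset$. For $0<\ve<1$, take $u$ from Lemma \ref{weight}. Since $u\geq\rho$, it attains a positive minimum and $u^2h$ is complete. Put $u_\ve=u/\min u$. By \eqref{gauss} with $H=0$,
\[
\Ric_N-\frac{\Delta u_\ve}{u_\ve}\geq n-1-\ve.
\]
Proposition \ref{comparison} and the inequality $1+\log t\leq t$ now give
\[
\Area(N)+\frac2{n-1}\int_N\log u_\ve\leq\int_Nu_\ve^{\frac2{n-1}}\leq\Big(1-\frac\ve{n-1}\Big)^{-n/2}|\Sn|.
\]
As $\Area(N)=\mu\geq|\Sn|$ and $\log u_\ve\geq0$, we conclude that $\log u_\ve\to0$ in $L^1(N)$ as $\ve\to0$.

On the other hand,
\[
-\Delta\log u_\ve\geq-\frac{\Delta u_\ve}{u_\ve}\geq V-\ve.
\]
The left-hand side tends to zero in the sense of distributions on $N$, so $V\leq0$. This says that $\theta|A|^2\leq-\Ric_M(\nu,\nu)$. Thus $|A|$ is bounded on $N$, which contradicts Lemma \ref{unbounded}.
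\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\mu\geq|\Sn|$. By Proposition \ref{regular}, $N$ is closed, so its inclusion is a systolic immersion. Propositions \ref{inequality} and \ref{rigidity} give \eqref{goal}. Since $n\geq2$, the cylinder $\Sn\times\R$ is simply connected, and so it is the universal cover.
\end{proof}

\appendix

\section{Standard facts on minimizing cycles}\label{app}

No curvature assumption is used in this appendix. We quote the following classical results.

\begin{itemize}
\item[(a)] Integral cycles modulo boundaries compute $H_n(M)$. A sequence of integral cycles with bounded mass has a subsequence converging weakly to an integral cycle, and mass is lower semicontinuous \cite{FF}.
\item[(b)] Let $T$ be an integral $n$-cycle of least mass in its class. Its support is the disjoint union of a smooth oriented hypersurface $R$ and a compact singular set $S\subset\overline R$. The multiplicity of $T$ is a positive integer on each component of $R$. The set $S$ is empty if $n\leq6$, and has Hausdorff dimension at most $n-7$ otherwise. The mass of $T$ in any ball of radius $r$ is at most $Cr^n$. See \cite{F} and \cite[\S\S17, 37]{Si}.
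\item[(c)] Locally, such a cycle is a finite sum of nested minimizing boundaries. If a minimizing boundary has a singular point, finitely many successive blow-ups lead to a minimizing boundary $\mathcal C\times\R^k$, where $\mathcal C$ is a cone of dimension at least $7$ whose only singular point is its vertex. At each blow-up the convergence is smooth near the regular points of the limit. See \cite{F} and \cite[\S\S27, 36, 37, Appendix A]{Si}.
\end{itemize}

Note also that $H_n(M)\cong H^1(M;\mathbb Z)$ is torsion-free, so it is a lattice in $H_n(M;\R)$.

\begin{lma}\label{smoothing}
We have $\sys_n(M,g)\leq\mu$.
\end{lma}

\begin{proof}
Let $T$ be an integral cycle with $[T]\neq0$, and let $P_t$ be the Hodge heat semigroup. For $t>0$, define a smooth $1$-form $\omega_t$ by $\int_M\omega_t\wedge\eta=T(P_t\eta)$ for all $n$-forms $\eta$. The operator $P_t$ commutes with $\mathrm d$ and preserves cohomology classes, so $\omega_t$ is closed and Poincar\'e dual to $[T]$. Bochner's formula and the maximum principle give $\sup|P_t\eta|\leq e^{Ct}\sup|\eta|$. Hence $\int_M|\omega_t|\leq e^{Ct}\mass(T)$.

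Since $\omega_t$ has integer periods, $\omega_t=\mathrm df$ for a smooth map $f:M\to\R/\mathbb Z$. Its regular level sets are smooth hypersurfaces representing $\pm[T]$. By Sard's theorem and the coarea formula, one of them has area at most $\int_M|\omega_t|$. Now let $t\to0$.
\end{proof}

\begin{lma}\label{minimizer}
The infimum $\mu$ is attained by a cycle $T$ whose regular part $N=R$ is connected and has multiplicity one. In particular, $N$ is a stable minimal hypersurface of area $\mu$. It is closed if $n\leq6$, and satisfies \eqref{size} if $n\geq7$.
\end{lma}

\begin{proof}
By (a), a minimizing sequence has a subsequence converging to an integral cycle $T$. The homology classes converge in a lattice, so they are eventually equal to $[T]$. Hence $[T]\neq0$ and $\mass(T)=\mu$, and (b) applies.

Let $N$ be a component of $R$, and let $[\![N]\!]$ be its current with multiplicity one. The area bound and $\mathcal H^{n-1}(S)=0$ provide cutoff functions $\eta_j$ that vanish near $S$ and satisfy $\eta_j\to1$ on $N$ and $\int_N|\nabla\eta_j|\to0$. By Stokes' theorem, $[\![N]\!]$ is a cycle. The cycle $T-[\![N]\!]$ has mass $\mu-\Area(N)<\mu$, so it is null-homologous. Thus $[\![N]\!]$ is not, and $\Area(N)\geq\mu$. It follows that $T=[\![N]\!]$.
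\end{proof}

The last lemma is proved by the usual dimension reduction, which is used in the same way in \cite{CLZ}.

\begin{lma}\label{unbounded}
If $S\neq\emptyset$, then $|A|$ is unbounded on $N$.
\end{lma}

\begin{proof}
Decompose $T$ as in (c) near $x\in S$. If all the boundaries through $x$ were regular at $x$, they would coincide near $x$ by the strong maximum principle, and $x$ would be a regular point of $T$. So one of them is singular at $x$, and successive blow-ups of it lead to a cone $\mathcal C\times\R^k$ as in (c).

If $|A|$ were bounded, then the first blow-up, and hence each later one, would be totally geodesic on its regular part. The link of $\mathcal C$ would be a disjoint union of equators. Any two equators meet, so $\mathcal C$ would be a hyperplane. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} L. Andersson, M. Cai and G. J. Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e \textbf{9} (2008), 1--33.

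\bibitem{AX} G. Antonelli and K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem{BHHSZ} Y. Bi, T. Hao, S. He, Y. Shi and J. Zhu, \emph{A proof for the Riemannian positive mass theorem up to dimension 19}, arXiv:2603.02769.

\bibitem{BBN} H. Bray, S. Brendle and A. Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. \textbf{18} (2010), 821--830.

\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{CH} J. Chen and H. Hong, \emph{Homological $k$-systole in $n$-manifolds with positive intermediate curvature}, arXiv:2601.12461.

\bibitem{CMSW} O. Chodosh, C. Mantoulidis, F. Schulze and Z. Wang, \emph{Generic regularity for minimizing hypersurfaces in dimension 11}, arXiv:2506.12852.

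\bibitem{CLZ} J. Chu, M.-C. Lee and J. Zhu, \emph{Homological $n$-systole in $(n+1)$-manifolds and bi-Ricci curvature}, arXiv:2410.20785.

\bibitem{F} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76} (1970), 767--771.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{HW} H. Hong and G. Wang, \emph{Mixed radial volume comparison under spectral Ricci bounds}, arXiv:2609.02430.

\bibitem{MM} M. Micallef and V. Moraru, \emph{Splitting of 3-manifolds and rigidity of area-minimising surfaces}, arXiv:1107.5346.

\bibitem{SY} Y. Shen and R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. \textbf{85} (1996), 109--116.

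\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, Canberra, 1983.

\bibitem{T} V. A. Toponogov, \emph{Evaluation of the length of a closed geodesic on a convex surface}, Dokl. Akad. Nauk SSSR \textbf{124} (1959), 282--284.

\bibitem{WY} W. Wylie and D. Yeroshkin, \emph{On the geometry of Riemannian manifolds with density}, arXiv:1602.08000.

\bibitem{Z} J. Zhu, \emph{Sharp volume estimates under positive bi-Ricci curvature in all dimensions}, arXiv:2611.35643.

\end{thebibliography}

\end{document}
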